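\documentclass[acmlarge,nonacm]{acmart}

\begin{document}
\title{A Short Proof of the Tight I/O Lower Bound for Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown by two counting arguments that ordinary matrix-matrix multiplication,
$C \mathrel{+}= AB$, with dimensions $m$, $n$, and $k$ requires at least
$2mnk/\sqrt{M}-M$ reads into a fast memory of size $M$.
This implies the theorem of Smith, Lowery, Langou, and van de Geijn,
in which the additive term is $2M$, and it holds in the same model.
Their proof rewrites an algorithm in terms of fused multiply-add instructions (FMAs),
divides it into segments of equal read cost, applies the Loomis-Whitney inequality,
and optimizes the shape and the length of a segment.
Here the algorithm is left as it is and is cut whenever $M$ elements of $C$ have been updated.
No optimization problem arises, and the only analytic tool is $2\sqrt{xy}\le x+y$.
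\end{abstract}

\maketitle

\section{Introduction}
The speed of matrix-matrix multiplication (MMM) depends heavily on how much data must
travel between the layers of a memory hierarchy.
A lower bound on these input-output (I/O) operations tells an implementer when
no reordering of the computation can help any further.
It is most useful when its leading constant is exact and the reason for that constant is easy to see.

We consider a processor with a \emph{fast} memory that holds $M$ values and a \emph{slow}
memory of unlimited size.
Throughout, $A$ is $m\times k$, $B$ is $k\times n$, $C$ is $m\times n$,
and the three matrices are distinct.

Smith, Lowery, Langou, and van de Geijn~\cite{smith} proved that every ordinary algorithm for
$C\mathrel{+}=AB$ performs at least $2mnk/\sqrt{M}-2M$ reads, and that the constant in the
leading term is best possible.
This paper gives a simpler proof, which also replaces $2M$ with $M$.
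The simplification has two sources.
\begin{enumerate}
\item Instead of fixing the number of reads in a segment of the algorithm,
we fix at $M$ the number of elements of $C$ that it updates.
A rank-1 update within a segment then has at most $M$ products, and this alone limits the work
to $\sqrt{M}/2$ products per element of $A$ or $B$ used.
Moreover, the $M$ elements of $C$ that a segment needs cancel the $M$ values that it
may find in fast memory for free.
This replaces the Loomis-Whitney inequality and both optimizations in~\cite{smith}.
\item Instead of transforming the algorithm to eliminate temporary partial sums, we count them.
An element of $C$ that is updated in $r$ segments forces at least $r$ of its partial sums to be
supplied to segments from outside, in whatever order the additions are done.
\end{enumerate}
The proof is contained in Section~\ref{sec:bound} and relies on no outside result.

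\section{Problem and Model of Computation}
We adopt the problem and the machine of~\cite{smith}.

\subsection{The Problem}
\begin{definition}[MMMA]
A matrix-matrix multiplication and accumulation (MMMA) computes $C\mathrel{+}=AB$ by forming
each of the $mnk$ products $a_{ip}b_{pj}$ and, for every $i$ and $j$, adding up the initial value
of $c_{ij}$ and the $k$ products $a_{ip}b_{pj}$, with any order and grouping of the additions.
An MMM computes $C:=AB$ in the same way, without the initial values.
\end{definition}
A \emph{partial sum of $c_{ij}$} is a sum of one or more of these terms.
In particular, the initial value, a single product, and the final result are all partial sums.

\subsection{The Machine}
A \emph{value} is an element of $A$ or $B$, or a partial sum of an element of $C$.
An algorithm is a sequence of instructions of the following kinds.
\begin{enumerate}
\item \textbf{Read.} Bring one value from slow memory to fast memory.
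\item \textbf{Write.} Send one value from fast memory to slow memory.
\item \textbf{Multiply.} Create $a_{ip}b_{pj}$ from $a_{ip}$ and $b_{pj}$.
\item \textbf{Add.} Create the sum of two partial sums of $c_{ij}$.
\item \textbf{FMA.} Create $x+a_{ip}b_{pj}$ from $a_{ip}$, $b_{pj}$, and a partial sum $x$ of $c_{ij}$.
\item \textbf{Delete.} Drop a value from fast memory.
\end{enumerate}
Multiply, Add, and FMA are the \emph{arithmetic} instructions.
Each takes its operands from fast memory and creates there one partial sum of one element
$c_{ij}$. We say that it \emph{updates} $c_{ij}$.
Its result is regarded as a new value, even if it overwrites an operand.
Fast memory never holds more than $M$ values.
It may start out holding any elements of $A$, $B$, and $C$, and it need not be emptied at the end.
The \emph{read cost} of an algorithm is its number of reads,
and its \emph{I/O cost} is its number of reads and writes.

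Arithmetic that does not contribute to the output is ignored.
Thus every partial sum that we consider is either a final result or an operand of some instruction.

\section{Deriving the I/O Lower Bound}
\label{sec:bound}
Fix an algorithm for MMMA with read cost $Q$.
We cut it into segments and then compare the number of elements of $A$ and $B$ that the segments use,
first with the number of products and then with the number of reads.

\begin{definition}[Segment]
Go through the instructions in order, starting a new segment just before any instruction
that would make the current segment update $M+1$ distinct elements of $C$.
\end{definition}

Every segment but the last updates exactly $M$ elements of $C$, and the last updates at most $M$.
Let $h$ be the number of segments, and let $N_s$ be the number of distinct elements of $A$ and $B$
that are operands in segment $s$.

\begin{lemma}
\label{lem:work}
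Segment $s$ forms at most $N_s\sqrt{M}/2$ of the products $a_{ip}b_{pj}$.
\end{lemma}
\begin{proof}
Fix $p$, and suppose that the segment uses $\alpha_p$ elements of column $p$ of $A$ and $\beta_p$
elements of row $p$ of $B$.
It forms at most $\alpha_p\beta_p$ products with this $p$.
It also forms at most $M$ of them, because they update different elements of $C$.
Their number is therefore at most
\[
\min(M,\alpha_p\beta_p)\;\le\;\sqrt{M\alpha_p\beta_p}\;\le\;\frac{\sqrt{M}}{2}\,(\alpha_p+\beta_p).
\]
Summing over $p$ proves the lemma, since $\sum_p(\alpha_p+\beta_p)=N_s$.
\end{proof}

\begin{lemma}
\label{lem:reads}
$N_1+\dots+N_h\le Q+M$.
\end{lemma}
\begin{proof}
Call a value an \emph{input} of a segment if it is an operand in that segment but was not created there.
We count the inputs of each segment and add up the counts.
An input is either in fast memory when its segment begins or is read during the segment,
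so the total is at most $hM+Q$.
Elements of $A$ and $B$ contribute $N_1+\dots+N_h$ to this total.

An element $c_{ij}$ that is updated by $r$ segments contributes at least $r$.
To see this, take its initial value together with the last partial sum of $c_{ij}$ created in each of
those segments.
None of these $r+1$ values is an operand in a segment that created it,
because using it there would create a later partial sum of $c_{ij}$.
Yet each of them, except the final result, is an operand somewhere.
So at least $r$ of them are inputs.

The first $h-1$ segments each update $M$ elements, so the numbers $r$ add up to at least $(h-1)M$.
Hence
\begin{equation}
\label{eq:count}
N_1+\dots+N_h+(h-1)M\;\le\;hM+Q. \qedhere
\end{equation}
\end{proof}

\begin{theorem}
\label{thm:main}
With a fast memory of size $M$, the read cost of every algorithm for MMMA is at least
\[
\frac{2mnk}{\sqrt{M}}-M .
\]
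\end{theorem}
\begin{proof}
Each of the $mnk$ products is formed in some segment.
By Lemmas~\ref{lem:work} and~\ref{lem:reads},
\[
mnk\;\le\;\frac{\sqrt{M}}{2}\,(N_1+\dots+N_h)\;\le\;\frac{\sqrt{M}}{2}\,(Q+M). \qedhere
\]
\end{proof}

If fast memory starts out empty, then the first segment inherits nothing,
and $hM$ in~\eqref{eq:count} becomes $(h-1)M$.
The read cost is then at least $2mnk/\sqrt{M}$, with no additive term.
The other lower bounds of~\cite{smith} follow as well, each improved by $M$.

\begin{corollary}
\label{cor:mmm}
The read cost of every algorithm for MMM is at least
\[
\frac{2mnk}{\sqrt{M}}-mn-M .
\]
\end{corollary}
\begin{proof}
Without an initial value, an element updated by $r$ segments contributes at least $r-1$ inputs
in the proof of Lemma~\ref{lem:reads}.
This lowers the left side of~\eqref{eq:count} by $mn$, and nothing else changes.
\end{proof}

\begin{corollary}
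The I/O cost of every algorithm for MMMA is at least $2mnk/\sqrt{M}+mn-2M$,
and that of every algorithm for MMM is at least $2mnk/\sqrt{M}-2M$.
\end{corollary}
\begin{proof}
The $mn$ final results are created in fast memory, and at most $M$ of them can remain there.
So there are at least $mn-M$ writes.
Add these to the reads counted in Theorem~\ref{thm:main} and Corollary~\ref{cor:mmm}.
\end{proof}

\section{Attaining the Leading Term}
The inequalities in Lemma~\ref{lem:work} are equalities when $\alpha_p=\beta_p=\sqrt{M}$,
that is, for a rank-1 update of a square block of $C$ as large as fast memory.
This points to a known blocked algorithm, called Algorithm~C in~\cite{smith},
which we recall to confirm that the constant $2$ is sharp.

Let $M\ge4$ and $b=\lfloor\sqrt{M}\rfloor-1$, and suppose that $b$ divides $m$ and $n$.
For each $b\times b$ block of $C$, read the block, apply $k$ rank-1 updates to it, and write it back.
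Each update reads $b$ elements of a column of $A$ and $b$ elements of a row of $B$.
With room for one product, this occupies $b^2+2b+1\le M$ locations.
The algorithm performs
\[
\frac{mn}{b^2}\left(b^2+2bk\right)=\frac{2mnk}{b}+mn
\]
reads and $mn$ writes.
The ratio of its I/O cost to the bound of Theorem~\ref{thm:main} tends to $1$
as $M$ and $k/\sqrt{M}$ grow.

\section{Related Work}
We first compare earlier proofs with ours, and then credit the ideas that ours borrows.

\paragraph{Earlier proofs of the lower bound}
Hong and Kung~\cite{hongkung} established the order of growth $mnk/\sqrt{M}$ by dividing a
computation into pieces of equal I/O cost.
Irony et al.~\cite{irony} bounded the work in a piece with the Loomis-Whitney inequality~\cite{lw}
and obtained the constant $(1/2)^{3/2}$.
Dongarra et al.~\cite{dongarra} raised it to $(3/2)^{3/2}$ for algorithms that use only FMAs.
Smith et al.~\cite{smith}, the closest work to ours, reached the constant $2$ by optimizing the
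number of reads per segment, and removed the restriction to FMAs by a program transformation.

The constant $2$ was derived again by Kwasniewski et al.~\cite{cosma}, who refine the partition
lemma for the red-blue pebble game and report a better additive term in that setting,
and by Olivry et al.~\cite{iolb}, who use the Brascamp-Lieb inequality.
Both analyze a fixed computation graph.
Dinh et al.~\cite{dinh} recast the segment argument in terms of entropy,
and note that sharp constants again call for a nonlinear program and an optimization over the
segment length.

The shortest earlier route that we know is that of~\cite{smith} with the optimal segment length,
$2M$ reads, supplied in advance.
It still needs the Loomis-Whitney inequality, a bound on a product of three numbers with a given sum,
and a separate reduction to FMAs.
The present proof keeps only the first step of the usual proof of the Loomis-Whitney inequality,
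and a single count deals with both the contents of fast memory and the order of summation.

\paragraph{Sources of the techniques}
The step just mentioned, which bounds each slice by the smaller of two quantities,
is classical~\cite{lw} and appears here as Lemma~\ref{lem:work}.
Beaumont et al.~\cite{beaumont} also slice along the summation index, for symmetric kernels.
Bounding the inputs of a segment by $M$ plus its reads is standard~\cite{hongkung,irony,smith},
and the last partial sums in Lemma~\ref{lem:reads} belong to what Hong and Kung call the
minimum set of a segment.
Cutting a sequence greedily after $M$ distinct items is the phase partition from the analysis of
paging algorithms~\cite{fiat}.
Segments defined by progress instead of by cost have been used for Strassen's
algorithm~\cite{ballard,bilardi}.
To our knowledge, what is new is to apply the phase partition to the elements of $C$ alone,
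together with the resulting cancellation in~\eqref{eq:count}.

\section{Conclusion}
We have shown that $C\mathrel{+}=AB$ requires at least $2mnk/\sqrt{M}-M$ reads,
for any order of summation and any initial contents of fast memory.
The proof also explains the constant.
Once an algorithm is cut into segments that update $M$ elements of $C$,
each use of an element of $A$ or $B$ by a segment costs one read, apart from $M$ uses in all,
and yields on average at most $\sqrt{M}/2$ products.
Rank-1 updates of a square block of $C$ come close to this rate.

\begin{thebibliography}{99}

\bibitem{ballard}
G. Ballard, J. Demmel, O. Holtz, and O. Schwartz.
Graph expansion and communication costs of fast matrix multiplication.
\emph{J. ACM} 59(6), 2012. arXiv:1109.1693.

\bibitem{beaumont}
O. Beaumont, L. Eyraud-Dubois, M. V\'erit\'e, and J. Langou.
I/O-optimal algorithms for symmetric linear algebra kernels.
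In \emph{Proc. SPAA}, 2022. arXiv:2202.10217.

\bibitem{bilardi}
G. Bilardi and L. De Stefani.
The I/O complexity of Strassen's matrix multiplication with recomputation.
In \emph{Proc. WADS}, 2017. arXiv:1605.02224.

\bibitem{dinh}
G. Dinh, V. Goyal, R. Kimmerer, J. Demmel, and Z. Zhang.
Information-theoretic communication lower bounds for sparse matrix multiplication.
arXiv:2611.40250, 2026.

\bibitem{dongarra}
J. Dongarra, J.-F. Pineau, Y. Robert, Z. Shi, and F. Vivien.
Revisiting matrix product on master-worker platforms.
\emph{Int. J. Found. Comput. Sci.} 19(6), 2008.

\bibitem{fiat}
A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, and N. E. Young.
Competitive paging algorithms.
\emph{J. Algorithms} 12(4):685--699, 1991.

\bibitem{hongkung}
J.-W. Hong and H. T. Kung.
I/O complexity: The red-blue pebble game.
In \emph{Proc. STOC}, 326--333, 1981.

\bibitem{irony}
D. Irony, S. Toledo, and A. Tiskin.
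Communication lower bounds for distributed-memory matrix multiplication.
\emph{J. Parallel Distrib. Comput.} 64(9):1017--1026, 2004.

\bibitem{cosma}
G. Kwasniewski, M. Kabi\'c, M. Besta, J. VandeVondele, R. Solc\`a, and T. Hoefler.
Red-blue pebbling revisited: Near optimal parallel matrix-matrix multiplication.
In \emph{Proc. SC}, 2019. arXiv:1908.09606.

\bibitem{lw}
L. H. Loomis and H. Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.} 55:961--962, 1949.

\bibitem{iolb}
A. Olivry, J. Langou, L.-N. Pouchet, P. Sadayappan, and F. Rastello.
Automated derivation of parametric data movement lower bounds for affine programs.
In \emph{Proc. PLDI}, 2020. arXiv:1911.06664.

\bibitem{smith}
T. M. Smith, B. Lowery, J. Langou, and R. A. van de Geijn.
A tight I/O lower bound for matrix multiplication.
arXiv:1702.02017, 2017; revised 2019.

\end{thebibliography}
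\end{document}
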